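# Composition of permutons: a short proof in the cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorski proved that if permutations $\sigma_N$ and $\tau_N$ converge to permutons $P$ and $Q$, and either $P$ or the transpose of $Q$ is the graph of a function, then $\sigma_N\tau_N\to PQ$. His proof goes through Markov operators and their weak and strong topologies. We give a proof of about ten lines that uses no operators and no estimates. The points $(i,\tau_N(i),\sigma_N\tau_N(i))$ define a measure on the cube, and the hypothesis leaves this measure only one possible limit. The same idea determines exactly which pairs $(P,Q)$ satisfy the conclusion.

## 1. Introduction

### The theorem

Let $I=[0,1]$. A *permuton* is a Borel probability measure on $I^2$ with uniform marginals. For $\sigma\in S_k$, let $P_\sigma$ be the uniform probability measure on

$$\bigcup_{i=1}^k J_i\times J_{\sigma(i)},\qquad J_i=\Big[\frac{i-1}{k},\frac ik\Big].$$

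We write $\sigma_N\to P$ if $P_{\sigma_N}\to P$ weakly. Products of permutations follow the convention $\sigma\tau(i)=\sigma(\tau(i))$. See [8] and the survey [2] for background.

Given permutons $P$ and $Q$, write them in terms of their conditional laws:

$$Q(dx,dy)=dx\,q_x(dy),\qquad P(dy,dz)=dy\,p_y(dz).$$

The *composition* $PQ$ is defined in [7] as the permuton whose conditional law at $x$ is $\int p_y\,q_x(dy)$. In other words, $PQ$ is the $(x,z)$-marginal of the probability measure

$$M(dx,dy,dz)=dx\,q_x(dy)\,p_y(dz)$$

on $I^3$.

**Theorem 1** (Gorski [7, Theorem 1.1]). *Let $\sigma_N,\tau_N\in S_{k_N}$ with $k_N\to\infty$, and suppose that $\sigma_N\to P$ and $\tau_N\to Q$. Suppose that for some Lebesgue-measure-preserving $F:I\to I$, either*

1. *$P$ is the image of Lebesgue measure under $y\mapsto(y,F(y))$, or*
2. *$Q$ is the image of Lebesgue measure under $y\mapsto(F(y),y)$.*

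*Then $\sigma_N\tau_N\to PQ$.*

### Previous work

The only earlier proof of Theorem 1 that we know is Gorski's. It uses operator arguments related to those of Brown [4], and we review it in Section 3. Gorski also shows that the conclusion can fail when $P$ and $Q$ are both uniform. Earlier, Jin [9] found the limit of a product of two independent Mallows permutations by other methods.

The ideas we use have the following sources.

- The measure $M$ and the product $PQ$ appear in the work of Darsow, Nguyen and Olsen on copulas [5].
- Encoding several permutations by one measure on a cube is the basis of Borga and Lin's theory of high-dimensional permutons [3].
- It is known in optimal transport that two couplings can be glued in only one way if one of them is induced by a map of the shared coordinate [1, Lemma 5.3.2].
- Durante, Klement and Quesada-Molina [6], following Dall'Aglio, describe all measures on the cube with two prescribed permuton marginals.

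We prove everything that we need from these works.

### What is new

Our main contribution is the proof of Theorem 1 in Section 2. It treats both cases together and uses no result of [7]. It also shows that the triples $(i,\tau_N(i),\sigma_N\tau_N(i))$ have joint limit $M$.

Section 4 is a supplement, not needed for Theorem 1. There we weaken the hypothesis to a necessary and sufficient condition, and identify all possible limits of $\sigma_N\tau_N$ for arbitrary $P$ and $Q$.

## 2. Proof of Theorem 1

We use one textbook fact, the compact case of Prokhorov's theorem: *every sequence of Borel probability measures on $I^3$ has a subsequence converging weakly to a probability measure.* Consequently, a sequence with only one subsequential limit converges to that limit.

For a measure $\mu$ on $I^3$, write $\mu^{xy},\mu^{yz},\mu^{xz}$ for its two-dimensional marginals. Taking marginals commutes with weak limits, because coordinate projections are continuous. Call a probability measure $\mu$ on $I^3$ a *gluing* if

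$$\mu^{xy}=Q\qquad\text{and}\qquad\mu^{yz}=P.$$

The measure $M=Q(dx,dy)\,p_y(dz)$ is a gluing, since the $y$-marginal of $Q$ is uniform. After changing $F$ on a null set, we may assume that $F$ is Borel.

**Proof.** *There is only one gluing.* Let $\mu$ be a gluing. In case 1, the equality $\mu^{yz}=P$ gives $z=F(y)$ $\mu$-almost everywhere, so $\mu$ is the image of $\mu^{xy}=Q$ under $(x,y)\mapsto(x,y,F(y))$. In case 2, likewise, $x=F(y)$ $\mu$-almost everywhere, so $\mu$ is the image of $P$ under $(y,z)\mapsto(F(y),y,z)$. In either case $\mu$ is determined, and hence $\mu=M$.

*The permutations converge to it.* Let $\mu_N$ be the uniform probability measure on the union of cubes

$$\bigcup_{i=1}^{k_N}J_i\times J_{\tau_N(i)}\times J_{\sigma_N\tau_N(i)}.\tag{$*$}$$

Projecting the cubes, and reindexing by $j=\tau_N(i)$ for the second equality, gives

$$\mu_N^{xy}=P_{\tau_N},\qquad \mu_N^{yz}=P_{\sigma_N},\qquad \mu_N^{xz}=P_{\sigma_N\tau_N}.$$

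By the first two equalities, every subsequential limit of $(\mu_N)$ is a gluing, and so equals $M$. Thus $\mu_N\to M$. The third equality now gives $P_{\sigma_N\tau_N}\to M^{xz}=PQ$. $\qquad\blacksquare$

## 3. Comparison with the operator proof

The proof in [7] attaches an operator $\widehat P$ on $L^2(I)$ to each permuton $P$. Even after discarding everything not needed for Theorem 1, it has the following steps.

1. Compute that $P_\sigma P_\tau=P_{\sigma\tau}$ (Proposition 3.3).
2. Show that $\widehat P$ is a contraction, and that $P\mapsto\widehat P$ respects products and adjoints (Proposition 4.1).
3. Identify weak convergence of permutons with weak operator convergence, using Stone–Weierstrass and the density of continuous functions in $L^2$ (Proposition 4.2).
4. Show that the transpose of a graph gives an isometry (Proposition 5.1).
5. Upgrade weak convergence of permutations to strong convergence when the limit is an isometry (Proposition 5.2).
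6. Prove that a weakly convergent sequence of contractions times a strongly convergent one converges weakly (Proposition 6.1). This gives case 2, and taking adjoints gives case 1.

Section 2 uses none of these steps. The obstacle in Theorem 1 is that $F$ is only measurable, so one cannot simply pass to a weak limit in an expression containing $F$. The operator proof deals with this by approximation in $L^2$ and the upgrade to strong convergence. In the cube, we take the limit first and use $F$ only afterwards. The only maps that must commute with limits are coordinate projections, so nothing has to be approximated.

The compactness we quote is the same basic fact that makes the space of permutons compact, and it has nothing to do with $F$ or with composition. Conditional laws enter only through the definition of $PQ$. The assumption $k_N\to\infty$ is never used.

## 4. Supplement: the exact hypothesis

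Let $P$ and $Q$ now be arbitrary permutons. An *approximation* of $(P,Q)$ is a pair of sequences $\sigma_N,\tau_N\in S_{k_N}$ with $k_N\to\infty$, $\sigma_N\to P$ and $\tau_N\to Q$.

Condition $Q$ on its second coordinate, writing $Q(dx,dy)=dy\,q^\dagger_y(dx)$. Then

$$M(dx,dy,dz)=dy\;q_y^\dagger(dx)\,p_y(dz).\tag{$**$}$$

**Theorem 2.** *A permuton is the limit of $\sigma_N\tau_N$ for some approximation of $(P,Q)$ if and only if it equals $\mu^{xz}$ for some gluing $\mu$. Moreover, the following are equivalent.*

- *(a) Every approximation of $(P,Q)$ satisfies $\sigma_N\tau_N\to PQ$.*
- *(b) For almost every $y$, at least one of $p_y$ and $q^\dagger_y$ is a point mass.*

Theorem 1 is the case in which the same one of the two measures is a point mass for almost every $y$. The facts about gluings used below can also be derived from [6, Sections 4 and 5]. The point of Theorem 2 is that they govern products of permutations.

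**Proof.** *The possible limits.* Suppose an approximation satisfies $\sigma_N\tau_N\to R$. Then any subsequential limit $\mu$ of the measures $\mu_N$ defined by $(*)$ is a gluing with $\mu^{xz}=R$.

Conversely, let $\mu$ be a gluing. We use the usual sampling construction [8, 3]. Take independent points $(X_i,Y_i,Z_i)$, $i\ge1$, with law $\mu$. Each coordinate is uniform on $I$. Almost surely, the following all hold:

- There are no ties in any coordinate.
- The measures $\nu_N=\frac1N\sum_{i\le N}\delta_{(X_i,Y_i,Z_i)}$ converge weakly to $\mu$. This is the strong law of large numbers, applied to a countable dense subset of $C(I^3)$.
- The empirical distribution function of each coordinate converges uniformly on $I$ to the identity. This is the Glivenko–Cantelli theorem.

Fix such an outcome. For $i\le N$, let $\alpha_N(i),\beta_N(i),\gamma_N(i)$ be the ranks of $X_i,Y_i,Z_i$ among the first $N$ values of the respective coordinates. Define permutations in $S_N$ by

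$$\tau_N=\beta_N\alpha_N^{-1},\qquad \sigma_N=\gamma_N\beta_N^{-1}.$$

After reindexing, the cubes in $(*)$ are $J_{\alpha_N(i)}\times J_{\beta_N(i)}\times J_{\gamma_N(i)}$.

Now $\alpha_N(i)/N$ is the value at $X_i$ of the empirical distribution function of $X_1,\dots,X_N$, and similarly for the other coordinates. Hence every point of the $i$th cube is within $o(1)$ of $(X_i,Y_i,Z_i)$, uniformly in $i\le N$. By uniform continuity, $\int f\,d\mu_N-\int f\,d\nu_N\to0$ for every $f\in C(I^3)$, so $\mu_N\to\mu$. Taking marginals gives $\tau_N\to Q$, $\sigma_N\to P$ and $\sigma_N\tau_N\to\mu^{xz}$.

*(b) implies (a).* Let $\mu$ be a gluing. For almost every $y$, the conditional law of $(x,z)$ given $y$ has marginals $q_y^\dagger$ and $p_y$. One of these is a point mass, so the conditional law is their product. By $(**)$, $\mu=M$. Thus there is only one gluing, and the second half of the proof of Theorem 1 applies unchanged.

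*(a) implies (b).* Let $u(y)$ and $v(y)$ be the means of $q^\dagger_y$ and $p_y$. We perturb $M$ in the manner of the classical Farlie–Gumbel–Morgenstern and Sarmanov families, setting

$$d\mu=\big[1+(x-u(y))(z-v(y))\big]\,dM.$$

The bracket is nonnegative, since $x,z,u(y),v(y)\in[0,1]$. By $(**)$, the added term vanishes when we integrate out either $x$ or $z$. So $\mu$ is a gluing. By the first part of the theorem and (a), we have $\mu^{xz}=PQ=M^{xz}$. Therefore

$$0=\int xz\,d\mu-\int xz\,dM=\int_0^1\operatorname{Var}(q^\dagger_y)\operatorname{Var}(p_y)\,dy.$$

For almost every $y$, one of the two variances must vanish. This is (b). $\qquad\blacksquare$

**Example.** Let $A=[0,\frac12]^2$ and $B=[\frac12,1]^2$. Let $P$ spread half its mass uniformly on $A$ and half uniformly on the main diagonal of $B$. Define $Q$ in the same way with $A$ and $B$ exchanged. Neither hypothesis of Theorem 1 holds. However, $q_y^\dagger=\delta_y$ for $y<\frac12$ and $p_y=\delta_y$ for $y>\frac12$, so (b) holds. For every approximation, $\sigma_N\tau_N$ therefore converges to $PQ$, which is the uniform measure on $A\cup B$.

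## References

[1] L. Ambrosio, N. Gigli and G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[2] J. Borga, V. Féray and P. Winkler, *Permutons*, arXiv:2611.12104.

[3] J. Borga and A. Lin, *High-dimensional permutons: theory and applications*, arXiv:2412.19730.

[4] J. R. Brown, *Approximation theorems for Markov operators*, Pacific J. Math. 16 (1966), 13–23.

[5] W. F. Darsow, B. Nguyen and E. T. Olsen, *Copulas and Markov processes*, Illinois J. Math. 36 (1992), 600–642.

[6] F. Durante, E. P. Klement and J. J. Quesada-Molina, *Copulas: compatibility and Fréchet classes*, arXiv:0711.2409.

[7] C. Gorski, *On the composition of permutons*, arXiv:2610.12945.

[8] C. Hoppen, Y. Kohayakawa, C. G. Moreira, B. Ráth and R. M. Sampaio, *Limits of permutation sequences*, J. Combin. Theory Ser. B 103 (2013), 93–113.

[9] K. Jin, *The limit of the empirical measure of the product of two independent Mallows permutations*, J. Theoret. Probab. 32 (2019), 1688–1728.
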